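\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,thm-restate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\define}[1]{\textbf{#1}}

\title{On the area of locally extremal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The systolic area of a Riemannian surface is its area divided by the squared length of a shortest non-contractible curve. Systolic inequalities bound it from below. We prove a reverse inequality: at every local minimum, and more generally at every critical point, the systolic area is at most $g$ on the orientable surface of genus $g$, and at most $2g/\pi$ on the non-orientable surface of Euler genus $g$. The conformal factor is only assumed to be square-integrable. Equality holds for the square torus and the round projective plane, and the bound for orientable critical points is tight within a factor of two in every genus. As a consequence, the sublevel sets of the systolic area in Teichm\"uller space are contractible above level $g$. This gives a continuous counterpart to the bound of Delecroix, Fontaine and de Mesmay on $k$-irreducible triangulations.
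\end{abstract}

\section{Introduction}

This article is about Riemannian metrics, possibly very singular, on a closed connected surface $S$ other than the sphere. A \define{metric} is a tensor $\rho^2m$, where $m$ is a smooth Riemannian metric and the \define{factor} $\rho$ is a nonnegative square-integrable function. Its \define{systole} $\sys(m,\rho)$ is the infimum of the lengths of non-contractible closed curves (Section~\ref{S:prelim} explains how null sets are handled), and its \define{systolic area} is
\[
\sigma(m,\rho)=\frac{\operatorname{area}(m,\rho)}{\sys(m,\rho)^2}.
\]

Around 1949, Loewner proved that $\sigma\ge\sqrt3/2$ on the torus. Pu~\cite{Pu} then found the minimum $2/\pi$ on the projective plane, and Bavard~\cite{Bav86} found the minimum on the Klein bottle. In large genus $g$, the minimum has order $g/\log^2g$, by Gromov's inequality~\cite{Gro} and the examples of Buser and Sarnak~\cite{BS}.

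A metric of positive systole is \define{locally extremal} if $\sigma(m',\rho')\ge\sigma(m,\rho)$ whenever $m'$ is close to $m$ in $C^\infty$ and $\rho'$ is close to $\rho$ in $L^2$. How much worse than a global minimum can such a metric be? Delecroix, Fontaine and de Mesmay~\cite{DFM} recently answered the discrete form of this question. Improving on Gao, Richter and Seymour~\cite{GRS}, they showed that an orientable triangulation of genus $g$ and edge-width $k$ has $O(k^2g)$ edges if every edge contraction lowers its edge-width. They interpret this as a \emph{reverse systolic inequality} and raise the problem of a continuous version, naming two obstacles: the lack of compactness, and the singularities that extremal metrics are expected to have. Our main result solves this problem with no assumption on the curvature.

\begin{restatable}{theorem}{main}\label{th:main}
Every locally extremal metric on the orientable surface of genus $g\ge1$ satisfies $\operatorname{area}\le g\cdot\sys^2$.
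\end{restatable}

In particular, for $g\ge 2$ every local minimum is within a factor $O(\log^2g)$ of the global one. To our knowledge, no upper bound was previously available in these genera. Locally extremal metrics exist on every surface, by Lemma~\ref{le:duality} and Gromov's compactness result for conformal classes of bounded systolic area (\cite[\S5]{Gro}, see also \cite[Section~3]{KS}).

\subparagraph*{Conformal classes.} We deduce Theorem~\ref{th:main} from a stronger statement, which applies to every conformal class. Let
\[
A(m)=\inf_\rho\sigma(m,\rho)
\]
be the \define{conformal systolic area}. A \define{stretch} is a smooth field $B$ of traceless $m$-symmetric endomorphisms of $TS$. It defines metrics $m_t=m(e^{tB}\cdot,\cdot)$, which all have the same area measure. We will see that $t\mapsto A(m_t)$ has a right derivative at $0$. A metric $\rho^2m$ is \define{critical} if $\sigma(m,\rho)=A(m)$ and this derivative is nonnegative for every stretch.

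\begin{restatable}{theorem}{descent}\label{th:descent}
Let $m$ be a smooth metric on the orientable surface of genus $g\ge 1$. For every $\varepsilon>0$ there is a stretch of operator norm at most $1$ everywhere such that
\[
\frac{d}{dt}\Big|_{t=0^+}A(m_t)\le-\big(A(m)-g\big)+\varepsilon .
\]
In particular, every critical metric has systolic area at most $g$.
\end{restatable}

The square torus is critical and has systolic area $1$, so the coefficient of $g$ cannot be lowered. It is the first member of a family which shows that linear growth is necessary.

\begin{restatable}{proposition}{examples}\label{pr:examples}
For every $g\ge1$, the orientable surface of genus $g$ carries a critical metric of systolic area $(g+1)/2$.
\end{restatable}

We do not know whether $(g+1)/2$ is the largest critical value, nor whether there are locally extremal metrics whose systolic area grows linearly in $g$.

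Theorem~\ref{th:descent} also has a global consequence. View $A$ as a function on the Teichm\"uller space $\mathcal T$ of $S$, and let $\mathcal T_{<a}=\{A<a\}$.

\begin{restatable}{theorem}{topology}\label{th:topology}
Let $S$ be orientable of genus $g\ge1$. If $a>g$, then $\mathcal T_{<a}$ is contractible, and any two smooth metrics of systolic area less than $a$ are joined by a path of such metrics. If $g+1$ is a power of two and $a\le(g+1)/2$, then $\mathcal T_{<a}$ is not contractible.
\end{restatable}

Our method covers all non-orientable surfaces as well. There, the constant of the reverse inequality is the constant of Pu's inequality.

\begin{restatable}{theorem}{nonorientable}\label{th:nonorientable}
On the non-orientable surface of Euler genus $g$, Theorems~\ref{th:main} and~\ref{th:descent} hold with the bound $g$ replaced by $2g/\pi$. The round projective plane attains this bound.
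\end{restatable}

\subparagraph*{Connections to irreducible triangulations.} From~\cite{DFM} we take the idea of controlling the whole surface with $O(g)$ short curves. In that article, the surface is cut along these curves and the resulting disks are estimated. We use the curves to intercept a measure instead. The best metric in a conformal class carries a measure on its shortest curves, whose total mass is $A(m)$. We show that the curves which are crossed by others have mass at most $g$, by selecting a homology basis greedily. The remaining curves cover a region in which all shortest curves are parallel. Stretching this region decreases $A$, and plays the role of an edge contraction.

\subparagraph*{Related works.} Measures on shortest curves appear in Bavard's criterion for conformal minimality~\cite{Bav92}. Computing $A$ is also Zwiebach's minimal area problem from closed string field theory~\cite{Zwi,WZ}. In that setting, Headrick and Zwiebach~\cite{HZ} used convex duality to express the area through the heights of the bands of geodesics. Our Lemma~\ref{le:duality} is a form of this known duality, which Ambrosio, Di Marino and Savar\'e~\cite{ADS} established for general families of curves. Calabi~\cite{Cal} studied extremal metrics under regularity assumptions, and observed that they contain no region covered by a single band; see also~\cite{NZ}.

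Under curvature constraints, local extrema have been studied by Katz and Sabourau~\cite{KS} for nonpositively curved surfaces, and by Akrout~\cite{Akr} and Fortier Bourque and Rafi~\cite{FBR} for hyperbolic ones. The extremal length systole of~\cite{FMV} is a different conformal invariant, which treats one homotopy class at a time. For recent progress on lower bounds, see Chodosh and Vikman~\cite{CV} and Li~\cite{Li}.

\subparagraph*{Organization of the paper.} Section~\ref{S:prelim} contains the definitions. Section~\ref{S:plans} expresses $A$ and its derivative through measures on curves, and reduces Theorem~\ref{th:main} to Theorem~\ref{th:descent}. Section~\ref{S:cross} relates the directions of shortest curves to their homology classes, and Section~\ref{S:bound} proves Theorem~\ref{th:descent}. Section~\ref{S:top} proves Proposition~\ref{pr:examples} and Theorem~\ref{th:topology}, and Section~\ref{S:nonor} proves Theorem~\ref{th:nonorientable}.

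\section{Preliminaries}\label{S:prelim}

Unless we say otherwise, $S$ may be non-orientable. We fix a smooth metric $m$, with length element $ds$ and area measure $dx$. The norm of $L^2(dx)$ is written $\|\cdot\|$.

\subsection{Surfaces and curves}

A \define{curve} is a Lipschitz map $\gamma:\mathbb R/\mathbb Z\to S$. For a Borel function $f\ge0$ we put $\ell_f(\gamma)=\int_\gamma f\,ds$, and we write $\ell=\ell_1$. A \define{class} is an element of $H_1(S;\mathbb Z/2)$. The dimension of this space is the Euler genus, and its intersection form $c\cdot c'\in\mathbb Z/2$ is non-degenerate. A set $D$ of classes is \define{isotropic} if $c\cdot c'=0$ for all $c,c'\in D$, including $c=c'$.

\subparagraph*{Random perturbations.} Embed $(S,m)$ isometrically in $\mathbb R^N$ with $N\ge3$. Let $u$ be uniform in the unit ball of $\mathbb R^N$, and let $\xi_u(x)$ be its orthogonal projection to $T_xS$. The vector $\xi_u(x)$ has a continuous radial density $\kappa(|\cdot|)$, which is supported in the unit disk and does not depend on $x$. For small $\varepsilon>0$, the \define{random perturbation} of $\gamma$ is the homotopic curve
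\[
\gamma_u(s)=\exp_{\gamma(s)}\big(\varepsilon\,\xi_u(\gamma(s))\big).
\]
Each point $\gamma_u(s)$ has density $O(\varepsilon^{-2})$ on $S$. Hence $\ell_f(\gamma_u)$ is almost surely finite when $f$ is integrable.

\subsection{Singular metrics}

A \define{factor} is a Borel function $\rho:S\to[0,\infty]$ with $\|\rho\|<\infty$, and $\operatorname{area}(m,\rho)=\|\rho\|^2$. As is customary for extremal length~\cite{Fug}, we discard an exceptional family of curves. Namely, $\sys(m,\rho)$ is the supremum of the numbers $L$ for which there is a factor $\varphi$ such that
\begin{equation}\label{eq:sys}
\ell_\rho(\gamma)\ge L\quad\text{for every non-contractible curve $\gamma$ with }\ell_\varphi(\gamma)<\infty .
\end{equation}
The supremum is attained, as one sees by summing small multiples of countably many factors $\varphi$. The systole is concave and homogeneous in $\rho$, and does not change when $\rho$ is modified on a null set. If $\rho$ is continuous, random perturbations show that it is the usual systole. Replacing $m$ by a $K$-bilipschitz metric changes the systole by a factor at most $K$. Thus $A$ is locally Lipschitz for the uniform distance between smooth metrics.

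\subsection{Plans}

A \define{plan} is a finite Borel measure $\nu$ on the set of non-contractible curves, with the uniform topology, such that $\int\ell\,d\nu<\infty$. Its \define{length measure} $\lambda_\nu$ on $S$ is defined by
\[
\int f\,d\lambda_\nu=\int\ell_f(\gamma)\,d\nu(\gamma).
\]
If $\lambda_\nu=\theta_\nu\,dx$ with $\theta_\nu\in L^2$, we call $\theta_\nu$ the \define{density} and $\mathcal E(\nu)=\|\theta_\nu\|^2$ the \define{energy} of $\nu$. Otherwise the energy is infinite. If the energy is finite and $\varphi$ is a factor, then $\ell_\varphi$ is finite $\nu$-almost everywhere.

For a plan of finite energy, disintegration gives measures $\nu_x$ of mass $\theta_\nu(x)$ on the unit circles of the planes $T_xS$, such that
\[
\int\!\!\int_\gamma F(\dot\gamma/|\dot\gamma|)\,ds\,d\nu(\gamma)=\int_S\int F(v)\,d\nu_x(v)\,dx
\]
for every bounded Borel function $F$ on the unit tangent bundle. For a stretch $B$, we put $Q^B_\nu(x)=\int\langle Bv,v\rangle\,d\nu_x(v)$.

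Let $E=E(m)$ be the infimum of the energies of probability plans. It is finite, because the law of a random perturbation has bounded density. It is positive, because $\int\theta_\nu\,dx\ge\sys(m,1)$.

\section{From metrics to plans}\label{S:plans}

In this section we compute $A$ and its derivative in terms of plans. We begin with a compactness statement, which keeps track of tangent directions.

\begin{lemma}\label{le:compact}
Let $\nu_n$ be probability plans with $\sup_n\int\ell\,d\nu_n<\infty$. After passing to a subsequence, there is a probability plan $\nu$ with the following properties.
\begin{enumerate}
\item The measures $\lambda_{\nu_n}$ converge weakly to a measure $\lambda\ge\lambda_\nu$.
\item If $\mathcal E(\nu_n)\to E$, then $\mathcal E(\nu)=E$, we have $\theta_{\nu_n}\to\theta_\nu$ in $L^2$, and $Q^B_{\nu_n}\to Q^B_\nu$ weakly in $L^2$ for every stretch $B$.
\end{enumerate}
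\end{lemma}

\begin{proof}
Reparametrize all curves at constant speed. By Markov's inequality and the Arzel\`a--Ascoli theorem, the sequence $(\nu_n)$ is tight. By the theorems of Prokhorov and Skorokhod, a subsequence can be realized by random curves $\gamma_n$ which almost surely converge uniformly to some $\gamma$. Fatou's lemma shows that $\liminf\ell(\gamma_n)$ has finite mean. So $\gamma$ is almost surely Lipschitz and non-contractible, and its law $\nu$ is a plan. We may also assume that $\lambda_{\nu_n}$ converges. For continuous $f\ge0$ the functional $\ell_f$ is lower semicontinuous, so Fatou's lemma gives the first assertion.

Suppose that $\mathcal E(\nu_n)\to E$. Then $\lambda=\theta\,dx$, where $\theta$ is the weak limit of $\theta_{\nu_n}$ in $L^2$, and $\|\theta\|^2\le E$. Since $0\le\theta_\nu\le\theta$ and $\|\theta_\nu\|^2\ge E$, we get $\theta_\nu=\theta$, and the convergence is strong.

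In particular, the mean of $\ell(\gamma_n)$ tends to that of $\ell(\gamma)$. Together with $\ell(\gamma)\le\liminf\ell(\gamma_n)$, this gives $\ell(\gamma_n)\to\ell(\gamma)$ in $L^1$, and almost surely along a further subsequence. Now $\dot\gamma_n\to\dot\gamma$ weakly in $L^2(\mathbb R/\mathbb Z;\mathbb R^N)$, and
\[
\|\dot\gamma_n\|_{L^2}=\ell(\gamma_n)\longrightarrow\ell(\gamma)\le\|\dot\gamma\|_{L^2}.
\]
So this convergence is strong too. For continuous $F$, the integrals $\int_{\gamma_n}F(\dot\gamma_n/|\dot\gamma_n|)\,ds$ therefore converge almost surely to the corresponding integral for $\gamma$. They are bounded by a constant times $\ell(\gamma_n)$, so their means converge. Thus $Q^B_{\nu_n}\to Q^B_\nu$ against continuous functions. This suffices, as the sequence is bounded in $L^2$.
\end{proof}

\begin{lemma}\label{le:duality}
We have $A(m)=1/E$, and smooth positive factors suffice in the definition of $A(m)$. There is a factor $\rho$ of systole $1$ and area $A(m)$, and every factor $\rho'$ of systole at least $1$ satisfies
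\begin{equation}\label{eq:stable}
\|\rho'-\rho\|^2\le\|\rho'\|^2-A(m).
\end{equation}
Every probability plan of energy $E$ has density $E\rho$ and is concentrated on curves with $\ell_\rho=1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:compact}, there is a probability plan $\nu$ of energy $E$. Put $\rho=\theta_\nu/E$. If $\rho'$ has systole at least $1$, then $\int\rho'\theta_\nu\,dx=\int\ell_{\rho'}\,d\nu\ge1$. Expanding the square gives
\begin{equation}\label{eq:pre}
\|\rho'-\rho\|^2\le\|\rho'\|^2-1/E .
\end{equation}
In particular, $A(m)\ge1/E$.

Let $\mathcal K$ be the set of finite measures which dominate the length measure of some probability plan. It is convex, and it is weak-$*$ closed by Lemma~\ref{le:compact} and the Krein--\v{S}mulian theorem. For $0<r<\sqrt E$, it is disjoint from the weak-$*$ compact convex set $\{f\,dx:\|f\|\le r\}$. The Hahn--Banach theorem gives a continuous function $\psi$ with
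\[
\inf_{\lambda\in\mathcal K}\int\psi\,d\lambda>r\|\psi\|.
\]
As $\mathcal K$ is closed under adding positive measures, $\psi\ge0$. Plans supported on one curve show that $\sys(m,\psi)>r\|\psi\|$. Letting $r\to\sqrt E$, we obtain continuous factors $\rho_n$ of systole $1$ with $\|\rho_n\|^2\to1/E$. By uniform approximation they can be chosen smooth and positive. This proves $A(m)=1/E$ and~\eqref{eq:stable}.

By~\eqref{eq:pre}, $\rho_n\to\rho$ in $L^2$, so $\rho$ does not depend on the choice of $\nu$. Pass to a subsequence for which $\varphi=\sum_n|\rho_n-\rho|$ lies in $L^2$. Every non-contractible curve with $\ell_\varphi<\infty$ satisfies $\ell_\rho=\lim\ell_{\rho_n}\ge1$. Finally, $\int\ell_\rho\,d\nu=1$. Hence $\ell_\rho=1$ almost everywhere, and the systole is exactly $1$.
\end{proof}

We call $\rho$ the \define{extremal factor} of $m$. An \define{extremal plan} is a plan of density $\rho$ and mass $A(m)$. Equivalently, it is $A(m)$ times a probability plan of energy $E$. Extremal plans form a non-empty convex set. For a stretch $B$, let
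\[
J(m,B)=\inf\Big\{\int\rho\,Q^B_\nu\,dx\ :\ \nu\text{ is an extremal plan}\Big\}.
\]
This function is concave and positively homogeneous in $B$.

\begin{lemma}\label{le:derivative}
Let $m_t$ be a smooth path of smooth metrics with constant area measure, with $m_0=m$ and $\dot m_0=m(B\cdot,\cdot)$. The right derivative of $A(m_t)$ at $0$ is $-J(m,B)$. Moreover, $J$ is lower semicontinuous in $(m,B)$ for uniform convergence.
\end{lemma}

\begin{proof}
An $m$-unit vector $v$ has $m_t$-length $1+\frac t2\langle Bv,v\rangle+O(t^2)$. So, uniformly over plans of finite energy, the energy with respect to $m_t$ is
\[
\mathcal E_t(\nu)=\mathcal E(\nu)+t\int\theta_\nu Q_\nu^B\,dx+O(t^2)\,\mathcal E(\nu).
\]
Applying this to the minimizers for $m$ gives $\limsup_{t\to0^+}(E(m_t)-E)/t\le E^2J(m,B)$.

Conversely, let $\nu_t$ be a minimizer for $m_t$. Then $\mathcal E(\nu_t)\to E$, and
\[
E(m_t)\ge E+t\int\theta_{\nu_t}Q^B_{\nu_t}\,dx-O(t^2).
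\]
By Lemma~\ref{le:compact}, every sequence $t\to0^+$ has a subsequence along which this integral tends to $\int\theta_\nu Q^B_\nu\,dx$, for a minimizer $\nu$ of $\mathcal E$. The limit is at least $E^2J(m,B)$. So $E(m_t)$ has right derivative $E^2J(m,B)$, and we conclude with $A=1/E$.

Finally, let $(m_n,B_n)\to(m,B)$. Choose minimizers $\nu_n$ for $m_n$ whose multiples $A(m_n)\nu_n$ attain $J(m_n,B_n)$ within $1/n$. Computing with $(m,B)$ instead of $(m_n,B_n)$ changes their energies, and the integrals $\int\theta_{\nu_n}Q_{\nu_n}$, by $o(1)$. The same application of Lemma~\ref{le:compact} gives $\liminf J(m_n,B_n)\ge J(m,B)$.
\end{proof}

We can now derive the main theorem from Theorem~\ref{th:descent}.

\main*

\begin{proof}
It suffices to show that a locally extremal metric $\rho_0^2m$ is critical. Scale it to have systole $1$, and let $\rho$ be the extremal factor. The factor $(1-s)\rho_0+s\rho$ has systole at least $1$ and norm at most $(1-s)\|\rho_0\|+s\|\rho\|$. Taking $s$ small, local extremality forces $\|\rho_0\|\le\|\rho\|$. So $\rho_0=\rho$ by~\eqref{eq:stable}.

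Let $B$ be a stretch, and let $\rho_t$ be the extremal factor of $m_t$. As $t\to0$, we have $\sys(m,\rho_t)\to1$ and $\|\rho_t\|^2=A(m_t)\to A(m)$. By~\eqref{eq:stable}, $\rho_t\to\rho$ in $L^2$. Local extremality now gives $A(m_t)\ge A(m)$ for small $t$.
\end{proof}

\section{Crossings in extremal plans}\label{S:cross}

Let $\rho$ be the extremal factor and $\omega=\rho^2dx$ its area measure. For an extremal plan $\nu$ and a class $c$, let $\nu_c$ be the restriction of $\nu$ to the curves of class $c$, and let $t_c$ be its mass. Where $0<\rho(x)<\infty$, put $\mu_{c,x}=(\nu_c)_x/\rho(x)$, and let $p_c(x)$ be the mass of $\mu_{c,x}$. By Lemma~\ref{le:duality},
\begin{equation}\label{eq:masses}
\sum_cp_c=1\quad\text{$\omega$-a.e.},\qquad\int p_c\,d\omega=t_c,\qquad\sum_ct_c=A(m).
\end{equation}
We measure how transverse two classes are at $x$ by
\[
P_{cc'}(x)=\iint|\sin\angle(v,w)|\,d\mu_{c,x}(v)\,d\mu_{c',x}(w).
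\]
The purpose of this section is to prove the following proposition.

\begin{proposition}\label{pr:cross}
Let $\nu$ and $\nu'$ be extremal plans, possibly equal, and let $c$ and $c'$ be classes, possibly equal.
\begin{enumerate}
\item If $c\cdot c'=0$, then for almost every $x$, the measure $(\nu_c)_x\otimes(\nu'_{c'})_x$ is concentrated on pairs of parallel vectors.
\item If $c\cdot c'=1$, then the plan $\nu$ satisfies $t_ct_{c'}\le\int P_{cc'}\,d\omega$.
\end{enumerate}
\end{proposition}

The first part adapts the classical fact that two shortest curves of a smooth metric cross at most once. Fix a factor $\varphi$ for which~\eqref{eq:sys} holds with $L=1$, and call a curve or an arc \define{tame} if its $\ell_\varphi$-length is finite. A point $x$ is \define{regular} if it is a Lebesgue point of $\rho$ and $0<\rho(x)<\infty$. A \define{passage} through $x$ is a tame non-contractible curve $\gamma$ with $\ell_\rho(\gamma)=1$, parametrized by $m$-arclength, such that
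\begin{itemize}
\item $\gamma(0)=x$, and $\gamma$ has a derivative of norm $1$ at $0$, and
\item the arcs $\gamma|_{[0,s]}$ and $\gamma|_{[-s,0]}$ have $\ell_\rho$-length $\rho(x)s+o(s)$ as $s\to0^+$.
\end{itemize}

\begin{lemma}\label{le:once}
If two passages $\gamma$ and $\gamma'$ through a regular point $x$ have linearly independent tangent vectors there, then $[\gamma]\cdot[\gamma']=1$.
\end{lemma}

\begin{proof}
We first show that corners at $x$ can be cut.

\begin{claim}\label{cl:corner}
A tame non-contractible curve which arrives at $x$ along a branch of $\gamma$ and leaves along a branch of $\gamma'$ has $\ell_\rho$-length greater than $1$.
\end{claim}

\begin{proof}
\renewcommand\qedsymbol{$\lrcorner$}
Work in normal coordinates at $x$. Let $v$ and $w$ be the outgoing unit tangents of the two branches, and let $y$ be the linear form with $y(v)=y(w)=1$. Let $r$ be small and $h\in[r,2r]$. The branches first reach the line $\{y=h\}$ after $m$-length $h+o(r)$, at the points $hv+o(r)$ and $hw+o(r)$. Let $I_h$ be the segment of this line between the two points.

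The integral of $|\rho-\rho(x)|$ over the disk of radius $3r$ is $o(r^2)$. By Fubini's theorem, we can choose $h$ so that $I_h$ is tame and
\[
\ell_\rho(I_h)=\rho(x)\,h\,|v-w|+o(r).
\]
The two arcs cut off by $I_h$ have total length $2\rho(x)h+o(r)$. As $|v-w|<2$, replacing them by $I_h$ strictly shortens the curve. The new curve is tame and homotopic to the old one, so its length is at least $1$.
\end{proof}

Suppose that $\gamma(s)=\gamma'(s')$ for a pair $(s,s')\ne(0,0)$ of points of the parameter circles. If $s=0$, then $\gamma'$ splits at $x$ into two tame loops of positive length. One of them is non-contractible and has length less than $1$, which is impossible. The case $s'=0$ is symmetric.

Otherwise, $\gamma$ splits into two arcs $\alpha_1,\alpha_2$ from $x$ to $\gamma(s)$, which are not homotopic with fixed endpoints. Likewise $\gamma'$ splits into two non-homotopic arcs $\beta_1,\beta_2$ with the same endpoints. We can number these so that $\alpha_1\not\simeq\beta_1$ and $\alpha_2\not\simeq\beta_2$. Indeed, if for instance $\alpha_1\simeq\beta_1$, then $\alpha_1\not\simeq\beta_2$ and $\alpha_2\not\simeq\beta_1$. The curves $\alpha_1\beta_1^{-1}$ and $\alpha_2\beta_2^{-1}$ are then tame and non-contractible, and their lengths sum to $2$. This contradicts Claim~\ref{cl:corner}.

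So the curves meet for just one pair of parameters. In a chart, the map $(s,s')\mapsto\gamma(s)-\gamma'(s')$ has an invertible differential at that pair. Its local degree is therefore $\pm1$, and the intersection number is odd.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:cross}]
Almost every curve of an extremal plan is tame and has $\ell_\rho=1$. By Lebesgue's differentiation theorem, such a curve is a passage when based at almost any value of its arclength parameter. Consequently, for almost every $x$ and $(\nu_c)_x$-almost every $v$, the point $x$ is regular and $v$ is the tangent vector of a passage of class $c$ through $x$. The same holds for $\nu'_{c'}$. The first assertion follows from Lemma~\ref{le:once}.

The second assertion is an inequality of Crofton type. Let $\gamma$ and $\gamma'$ be smooth curves with odd intersection number. Every random perturbation $\gamma_u$ meets $\gamma'$. In other words,
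\[
Z_u(s,s')=\exp_{\gamma(s)}^{-1}\gamma'(s')-\varepsilon\,\xi_u(\gamma(s)),
\]
which is defined when $\gamma(s)$ and $\gamma'(s')$ are close, has a zero. At a zero, its partial derivatives are $-\dot\gamma+O(\varepsilon|\dot\gamma|)$ and $\dot\gamma'+O(\varepsilon|\dot\gamma'|)$, where nearby tangent planes are identified by parallel transport. The density of the random vector $Z_u(s,s')$ at $0$ is $k_\varepsilon(\gamma(s),\gamma'(s'))$, where
\[
k_\varepsilon(x,y)=\varepsilon^{-2}\kappa\big(\operatorname{dist}(x,y)/\varepsilon\big).
\]
The mean number of zeros is the integral of this density times the conditional mean of $|\det DZ_u|$. This is the Kac--Rice formula, that is, the coarea formula on the manifold $\{(s,s',u):Z_u(s,s')=0\}$. It gives
\[
1\le\iint k_\varepsilon(\gamma(s),\gamma'(s'))\,\big(|\sin\angle(\dot\gamma,\dot\gamma')|+C\varepsilon\big)\,|\dot\gamma|\,|\dot\gamma'|\,ds\,ds',
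\]
with $C$ independent of the curves. The right-hand side is continuous under $W^{1,1}$ convergence, so the inequality extends to Lipschitz curves. Integrating against $\nu_c\otimes\nu_{c'}$, we get
\[
t_ct_{c'}\le\iint k_\varepsilon(x,y)\iint\big(|\sin\angle(v,w)|+C\varepsilon\big)\,d(\nu_c)_x(v)\,d(\nu_{c'})_y(w)\,dx\,dy .
\]

It remains to let $\varepsilon\to0$. The operators with kernels $k_\varepsilon$ are uniformly bounded on $L^2$ and converge strongly to the identity. So the term $C\varepsilon$ contributes $o(1)$. For continuous $F$ and $G$, the functions $x\mapsto\int F\,d(\nu_c)_x$ and $y\mapsto\int G\,d(\nu_{c'})_y$ lie in $L^2$. Hence, with $F(v)G(w)$ in place of the sine, the integral converges to its value on the diagonal $x=y$. By the Stone--Weierstrass theorem, on pairs of unit vectors with nearby base points, $|\sin\angle(v,w)|$ is within any $\delta>0$ of a finite sum of such products. The resulting error is $O(\delta\|\rho\|^2)$, uniformly in $\varepsilon$. Therefore the right-hand side tends to $\int P_{cc'}\,d\omega$.
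\end{proof}

\section{Upper bounds for crossed classes}\label{S:bound}

Fix an extremal plan $\nu$, and let $\mathcal C$ be the set of classes with $t_c>0$. For $D\subseteq\mathcal C$ and $b\in\mathcal C$, put
\[
t(D)=\sum_{c\in D}t_c,\qquad n_D(b)=\sum_{c\in D,\ c\cdot b=1}t_c,\qquad n(b)=n_{\mathcal C}(b).
\]
A class $c\in\mathcal C$ is \define{crossed} if $n(c)>0$. Our aim is to bound the total mass of the crossed classes. The optimal constant comes from the next lemma, which lets us select two classes at a total cost of $1$.

\begin{lemma}\label{le:pair}
Let $D$ be a non-empty isotropic set of crossed classes. Then $n(c)<1$ for every $c\in D$. Moreover, there are $c\in D$ and $b\in\mathcal C$ such that
\[
c\cdot b=1\qquad\text{and}\qquad n(c)+n_D(b)\le1 .
\]
\end{lemma}

\begin{proof}
Let $e=\sum_{c\in D}p_c$. By Proposition~\ref{pr:cross}(1), at almost every $x$ with $e(x)>0$, the measure $\sum_{c\in D}\mu_{c,x}$ is concentrated on a single line $\tau(x)$. For $b\in\mathcal C$, put
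\[
s_b(x)=\int|\sin\angle(\tau(x),w)|\,d\mu_{b,x}(w)
\]
where $e(x)>0$, and $s_b(x)=0$ elsewhere. Let $f=\sum_bs_b$. We have $s_b\le p_b$, and $s_b=0$ for $b\in D$, so $e+f\le1$. For $c\in D$ we have $P_{cb}=p_cs_b$, and this vanishes almost everywhere if $c\cdot b=0$. Summing Proposition~\ref{pr:cross}(2) over $b$, or over $c\in D$, gives
\begin{equation}\label{eq:two}
t_c\,n(c)\le\int p_cf\,d\omega\quad(c\in D),\qquad t_b\,n_D(b)\le\int e\,s_b\,d\omega\quad(b\in\mathcal C).
\end{equation}
In particular, $t_cn(c)\le\int p_c(1-p_c)\,d\omega<t_c$. This proves the first assertion.

Let $\Omega$ be the measure $p_c(x)s_b(x)\,d\omega(x)$ on triples $(c,b,x)\in D\times\mathcal C\times S$. Write $|\Omega|$ for its mass and $\Omega_c=\int p_cf\,d\omega$ for the mass of the triples starting with $c$. By~\eqref{eq:two}, $|\Omega|>0$. Almost every triple satisfies $c\cdot b=1$, $e(x)>0$ and $f(x)>0$.

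Suppose that the second assertion fails. Then $1-n(c)<n_D(b)$ for almost every triple, and~\eqref{eq:masses} and~\eqref{eq:two} give
\begin{equation}\label{eq:first}
\int\frac{1-n(c)}e\,d\Omega<\int\frac{n_D(b)}e\,d\Omega=\sum_bn_D(b)\int s_b\,d\omega\le\sum_bn_D(b)\,t_b\le|\Omega|.
\end{equation}
Similarly, for each fixed $c\in D$,
\begin{equation}\label{eq:second}
\sum_b\int_{\{f>0\}}\frac{n(c)}f\,p_cs_b\,d\omega\le n(c)\,t_c\le\Omega_c .
\end{equation}
On the other hand, write $n=n(c)\in(0,1)$. The Cauchy--Schwarz inequality gives
\[
\frac{(1-n)^2}e+\frac{n^2}f\ge\frac1{e+f}\ge1,
\qquad\text{hence}\qquad
\frac{1-n}e+\frac n{1-n}\cdot\frac nf\ge1+\frac n{1-n}.
\]
Integrate the last inequality against $\Omega$. The right-hand side gives $|\Omega|+\sum_c\frac{n(c)}{1-n(c)}\Omega_c$. By~\eqref{eq:first} and~\eqref{eq:second}, the left-hand side gives strictly less. This is a contradiction.
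\end{proof}

\begin{lemma}\label{le:rank}
Let $D$ be an isotropic set of crossed classes which spans a space of dimension $r$. Let $N(D)$ be the set of classes of $\mathcal C$ having odd intersection with some class of $D$. Then $t(D)+t(N(D))\le r$.
\end{lemma}

\begin{proof}
Put $D_1=D$. While $D_j$ is non-empty, let $c_j$ and $b_j$ be given by Lemma~\ref{le:pair} for $D_j$, and put $D_{j+1}=\{c\in D_j:c\cdot b_j=0\}$. We have $c_j\cdot b_j=1$, and $c_i\cdot b_j=0$ for $i>j$. So the classes $c_j$ are linearly independent, and the process stops after $k\le r$ steps. Complete them to a basis $c_1,\dots,c_r$ of the span of $D$, using classes of $D$.

Each class of $D$ is removed at some step. Each class of $N(D)$ has odd intersection with some $c_j$. Therefore
\[
t(D)+t(N(D))\le\sum_{j\le k}\big(n_{D_j}(b_j)+n(c_j)\big)+\sum_{j>k}n(c_j)\le k+(r-k).\qedhere
\]
\end{proof}

It remains to use the classes which are not crossed to construct a stretch.

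\descent*

\begin{proof}
There are finitely many classes, and extremal plans form a convex set. We can thus choose $\nu$ so that $\mathcal C$ contains every class which has positive mass in some extremal plan.

Let $D$ be a maximal isotropic set of crossed classes. Since $S$ is orientable, every class satisfies $c\cdot c=0$. By maximality, every crossed class lies in $D\cup N(D)$. The span of $D$ is isotropic, so its dimension is at most $g$. By Lemma~\ref{le:rank}, the crossed classes have total mass at most $g$.

Let $U\subseteq\mathcal C$ be the set of the other classes, and let $Z=\{\sum_{c\in U}p_c>0\}$. By~\eqref{eq:masses},
\[
\omega(Z)\ge t(U)\ge A(m)-g .
\]
We have $c\cdot c'=0$ for all $c\in U$ and $c'\in\mathcal C$. By Proposition~\ref{pr:cross}(1), at almost every $x\in Z$ the measure $\sum_{c\in U}\mu_{c,x}$ is concentrated on a line $\tau(x)$, which depends measurably on $x$. Any extremal plan $\nu'$ only uses classes of $\mathcal C$. So, by the same proposition, $\nu'_x$ is also concentrated on $\tau(x)$ for almost every $x\in Z$.

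Let $B_0(x)$ be the orthogonal reflection fixing $\tau(x)$ for $x\in Z$, and let $B_0=0$ elsewhere. This is a measurable field of traceless symmetric endomorphisms, and every extremal plan $\nu'$ satisfies
\[
\int\rho\,Q^{B_0}_{\nu'}\,dx=\omega(Z).
\]
Approximate $B_0$ almost everywhere by stretches of norm at most $1$. By dominated convergence, one of them satisfies $\int|B-B_0|\,d\omega\le\varepsilon$. Then $J(m,B)\ge\omega(Z)-\varepsilon$, and Lemma~\ref{le:derivative} concludes the proof.
\end{proof}

\section{Examples and sublevel sets}\label{S:top}

In this section $S$ is orientable.

\examples*

\begin{proof}
Let $d=g+1$, and take copies $R_1,\dots,R_{2d}$ of the square $[0,\frac12]^2$, indexed modulo $2d$. Using identity maps, glue $R_{2i-1}$ to $R_{2i}$ along both vertical sides, and $R_{2i}$ to $R_{2i+1}$ along both horizontal sides. The resulting surface $X_g$ is oriented by alternating the orientations of the squares. It has four vertices, each of angle $d\pi$. Its Euler characteristic is $4-4d+2d=2-2g$, and its area is $d/2$. Its flat metric has the form $\rho^2m$ with $\rho$ continuous.

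The horizontal and vertical lines which avoid the vertices are closed geodesics of length $1$. They are non-contractible, since $X_g$ is nonpositively curved. We check that no closed geodesic is shorter, using the map which folds $X_g$ onto one square. A closed geodesic avoiding the vertices folds to a closed billiard path. Such a path meets two opposite sides, so its length is at least $1$. A geodesic segment between vertices, with no vertex in its interior, unfolds to a primitive vector of $\frac12\mathbb Z^2$. Thus it joins distinct vertices and has length at least $\frac12$. A closed geodesic through a vertex contains at least two such segments. So the systole is $1$.

Let $\nu$ be the plan formed by the horizontal and vertical closed geodesics, each family weighted by half of its transverse length. It has density $\rho$ and mass $d/2=\|\rho\|^2$. Normalizing it gives $E\le2/d$, that is, $A(m)\ge d/2$. So $\rho$ and $\nu$ are extremal. At almost every point, $\nu_x$ gives equal weights to two orthogonal lines. Therefore $Q^B_\nu=0$ and $J(m,B)\le0$ for every stretch $B$. By Lemma~\ref{le:derivative}, the metric is critical.
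\end{proof}

We use the following standard facts~\cite{EE,Hub}. The space $\mathcal T$ is a contractible manifold, and its points can locally be represented by a smooth family of smooth metrics $m_X$. After conformal changes, we may assume that these have the same area measure. The Teichm\"uller metric is complete and comes from a continuous Finsler norm. A stretch of norm at most $1$ defines a smooth path in $\mathcal T$ whose initial velocity has norm at most $\frac12$.

\topology*

\begin{proof}
The function $A$ is locally Lipschitz on $\mathcal T$. Hence its right derivative along a smooth path only depends on the initial velocity $(X,v)$. Denote this derivative by $-j(X,v)$. Lemma~\ref{le:derivative}, applied to the family $m_X$, shows that $j$ is well defined and lower semicontinuous, and that it is concave and positively homogeneous in $v$.

Let $g<a'<a$ and $\eta=(a'-g)/2$. By Theorem~\ref{th:descent}, at every $X$ with $A(X)\ge a'$ there is a vector $v$ of norm less than $1$ with $j(X,v)>\eta$. It extends to a smooth local vector field with the same properties. Combine these fields with the zero field on $\{A<a'\}$ by a partition of unity. We obtain a smooth field $V$ of norm at most $1$ such that $j(X,V)\ge0$ everywhere, and $j(X,V)\ge\eta$ wherever $A\ge a'$.

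The flow of $V$ is complete, does not increase $A$, and carries every compact set into $\mathcal T_{<a}$ in finite time. In particular, $\mathcal T_{<a}$ is non-empty. A map from a sphere to $\mathcal T_{<a}$ extends to a map from a ball to $\mathcal T$. The flow moves the ball into $\mathcal T_{<a}$ while keeping its boundary there. So all homotopy groups of the manifold $\mathcal T_{<a}$ vanish, and it is contractible.

Now take two smooth metrics $m_0$ and $m_1$ of systolic area less than $a$. Join their classes in $\mathcal T_{<a}$ and lift this path, inserting isotopies and conformal changes where needed. This gives a continuous path of smooth metrics $m_s$ from $m_0$ to $m_1$ with $A(m_s)<a$. For each $s$, the smooth positive factors $\rho$ satisfying $\|\rho\|_{L^2(m_s)}<\sqrt a\,\sys(m_s,\rho)$ form a convex set, which is non-empty by Lemma~\ref{le:duality}. For a fixed $\rho$, this condition is open in $s$. A partition of unity on $[0,1]$ therefore gives a path of such factors $\rho_s$ with $\rho_0=\rho_1=1$. The path $\rho_s^2m_s$ is as required.

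For the last assertion, subdivide each square of $X_g$ barycentrically into eight triangles. The reflections in the sides of a triangle of $R_1$ extend to isometries of $X_g$:
\begin{itemize}
\item the reflection in a midline acts on all the squares at once,
\item the reflection in a vertical or horizontal side permutes the squares by $i\mapsto3-i$ or $i\mapsto1-i$, respectively, and
\item the reflection in a diagonal acts on all the squares and permutes them by $i\mapsto2-i$.
\end{itemize}
These isometries generate a group which acts simply transitively on the $16(g+1)$ triangles. Its orientation-preserving subgroup $G$ has order $8(g+1)$, and $X_g/G$ is a sphere with three cone points. Hence $X_g$ is the only fixed point of $G$ in $\mathcal T$. If $a\le(g+1)/2=A(X_g)$, then $G$ acts on $\mathcal T_{<a}$ without a fixed point. If $g+1$ is a power of two, then $G$ is a $2$-group. By Smith theory~\cite[Chapter~III]{Bre}, a finite $2$-group acting on a contractible manifold has a fixed point. So $\mathcal T_{<a}$ is not contractible.
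\end{proof}

\section{Non-orientable surfaces}\label{S:nonor}

In the proofs of Theorems~\ref{th:main} and~\ref{th:descent}, orientability was only used to bound the mass of the crossed classes. The new feature here is the presence of classes with $c\cdot c=1$, which we select one at a time.

\nonorientable*

\begin{proof}
It suffices to show that the crossed classes of an extremal plan have total mass at most $2g/\pi$. Let $D$ be a maximal isotropic set of crossed classes, possibly empty, and let $r$ be the dimension of its span. Let $O_1$ be the set of crossed classes outside $D\cup N(D)$. These classes are orthogonal to $D$. By maximality, they satisfy $c\cdot c=1$.

\begin{claim}\label{cl:one}
Every non-empty set $O\subseteq\mathcal C$ contains a class $b$ with $n_O(b)\le2/\pi$.
\end{claim}

\begin{proof}
\renewcommand\qedsymbol{$\lrcorner$}
We have the Fourier expansion
\[
|\sin\alpha|=\frac2\pi-\frac4\pi\sum_{j\ge1}\frac{\cos2j\alpha}{4j^2-1}.
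\]
Each kernel $\cos2j(\alpha-\beta)$ is positive semidefinite. So a measure $\mu$ of mass $p$ on the circle satisfies $\iint|\sin(\alpha-\beta)|\,d\mu\,d\mu\le\frac2\pi p^2$. Apply this to $\sum_{c\in O}\mu_{c,x}$. With Proposition~\ref{pr:cross}(2) and~\eqref{eq:masses}, we obtain
\[
\sum_{b\in O}t_b\,n_O(b)\le\int\sum_{b,c\in O}P_{bc}\,d\omega\le\frac2\pi\int\Big(\sum_{c\in O}p_c\Big)^2d\omega\le\frac2\pi\,t(O).
\]
The claim follows by averaging.
\end{proof}

While $O_j$ is non-empty, choose $b_j\in O_j$ by Claim~\ref{cl:one}, and put $O_{j+1}=\{c\in O_j:c\cdot b_j=0\}$. Each step removes $b_j$, and removes a total mass of at most $2/\pi$. Suppose that the process stops after $q$ steps. The classes $b_1,\dots,b_q$ are orthonormal for the intersection form. So the orthogonal complement of their span is non-degenerate of dimension $g-q$. It contains the isotropic set $D$, and thus $2r\le g-q$. By Lemma~\ref{le:rank}, the crossed classes have total mass at most
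\[
r+\frac2\pi\,q\le\frac2\pi\,(2r+q)\le\frac2\pi\,g .
\]

Finally, the round projective plane has area $2\pi$ and systole $\pi$. By Pu's inequality~\cite{Pu} and Lemma~\ref{le:duality}, it minimizes $\sigma$ among all metrics. So it is locally extremal, and it attains the bound.
\end{proof}

\end{document}
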